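\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title{A Short Proof for the Eternal Colouring Game on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dvo\v{r}\'ak, Herrman and van Hintum proved that, for constant $p$, the eternal game chromatic number of $G_{n,p}$ is at most $(\frac p2+o(1))n$ with high probability, and that this is sharp if $n$ is odd or $1/p$ is an integer. We give a short, self-contained proof of these results. Alice is guided by a potential function, and a single strategy with three rules serves Bob for both parities of $n$.
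\end{abstract}
\maketitle

\section{Introduction}

In the \emph{vertex colouring game}, due to Brams (see \cite{gardner}) and independently to Bodlaender \cite{bodlaender}, Alice and Bob alternately extend a proper partial colouring of a graph. Alice tries to complete the colouring and Bob tries to stop her. For the random graph $G_{n,p}$ with $p$ constant, Bohman, Frieze and Sudakov \cite{bohman} showed that Alice needs $\Theta(n/\log n)$ colours, and Keusch and Steger \cite{keusch} determined the leading constant.

Klostermeyer and Mendoza \cite{klostermeyer} introduced an \emph{eternal} version of the game. It starts from an uncoloured graph $G$ and a set of colours $[k]=\{1,\dots,k\}$. Say that a colour is \emph{free} at a vertex if it appears neither on that vertex nor on any of its neighbours. A move consists of choosing a vertex and giving it a free colour, which replaces its old colour if it had one. The moves are grouped into rounds, and every vertex is chosen exactly once per round. Alice begins and the players alternate throughout, so Bob opens the second round exactly when $G$ has odd order. Bob wins if either player chooses a vertex with no free colour, and Alice wins if this never happens. The least $k$ for which Alice can win is the \emph{eternal game chromatic number} $\chi_g^\infty(G)$.

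Our aim is to give a simpler proof of the following two theorems of Dvo\v{r}\'ak, Herrman and van Hintum \cite{DHH}.

\begin{thm}\label{thm:odd}
Fix $p\in(0,1)$. If $n$ is odd, then $\chi_g^\infty(G_{n,p})=(1+o(1))\frac{pn}{2}$ with high probability.
\end{thm}

\begin{thm}\label{thm:even}
Fix $p\in(0,1)$. If $n$ is even, then $\chi_g^\infty(G_{n,p})\le(1+o(1))\frac{pn}{2}$ with high probability. If in addition $1/p$ is an integer, then $\chi_g^\infty(G_{n,p})=(1+o(1))\frac{pn}{2}$ with high probability.
\end{thm}

The players' overall plans come from \cite{DHH}. Alice takes about half of every neighbourhood, uses few colours, and deals with endangered vertices first. Bob brings all colours into the neighbourhoods of a few vertices by assigning a list of colours to each cell of their Venn diagram. The ideas that he should follow Alice from cell to cell, answer her frequent colours, and forestall small blocking sets are also taken from there.

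The simplification lies in how these plans are carried out. For Alice, the dangerous vertices and mirroring moves of \cite{DHH} give way to a standard potential function. This method goes back to Erd\H{o}s and Selfridge \cite{ES}, and its use for balancing is found in \cite{AKSS,beck}. For Bob, \cite{DHH} analyses two strategies, with five and six rules. We use one strategy with three rules. Bob handles one blocking set at a time, and a system of marks ensures that this distraction gives Alice at most one extra use of any colour he still has to place. This removes the graded thresholds, the count of postponed replies and the separate end stages of \cite{DHH}. Finally, one property, Lemma~\ref{lem:structure}(ii), replaces the three structural lemmas in the appendix of \cite{DHH}. The only outside result we use is Hoeffding's inequality.

Section~\ref{sec:upper} contains the upper bound for all $n$. In Section~\ref{sec:odd} we state what Bob can achieve in the first round and deduce the lower bound for odd $n$. His strategy is given in Section~\ref{sec:bob}, and Section~\ref{sec:even} treats even $n$. The two properties of $G_{n,p}$ that we need are checked in Appendix~\ref{sec:appendix}.

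We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$'', and always take $n$ to be large. The closed neighbourhood of $v$ is $N[v]$, and $N[T]=\bigcup_{v\in T}N[v]$. The \emph{class} of a colour is the set of vertices that currently have it. A vertex is \emph{unplayed} if it has not been chosen in the current round. Throughout,
\[
q=1-p,\qquad s=\lceil\log^2 n\rceil,\qquad L=\lceil\sqrt n\,\rceil,
\]
so that $s=o(L)$ and $sL=o(n)$.

\section{Upper bound}\label{sec:upper}

The upper bound in both theorems is given by the next proposition.

\begin{prop}\label{prop:upper}
Fix $p,\epsilon\in(0,1)$. Then whp Alice wins on $G_{n,p}$ with $k=\lfloor(\frac p2+2\epsilon)n\rfloor$ colours.
\end{prop}

Here and in the lower bounds, randomness enters only through the following lemma, which is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:structure}
Fix $p\in(0,1)$ and $M\in\mathbb N$. Then whp $G_{n,p}$ has the following properties.
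\begin{enumerate}[label=\textup{(\roman*)}]
\item For all disjoint sets $A,B$ of at most $M$ vertices each, the number of vertices outside $A\cup B$ that are adjacent to all of $A$ and to none of $B$ is within $n^{2/3}$ of $p^{|A|}q^{|B|}n$.
\item For all pairwise disjoint sets $T_1,\dots,T_s$ of at most $M$ vertices each,
\[
|N[T_1]\cap\dots\cap N[T_s]|<s.
\]
\end{enumerate}
\end{lemma}

In this section, assume (i) and (ii) with $M=\lceil2/\epsilon\rceil$. Call the colours $1,\dots,\lceil\epsilon n\rceil$ \emph{small}, and call a vertex \emph{poor} if fewer than $2L$ small colours are free at it.

\begin{claim}\label{cl:poor}
In every position, fewer than $s$ vertices are poor.
\end{claim}

\begin{proof}
Suppose that $S$ is a set of $s$ poor vertices. At most $\epsilon n/2$ classes have more than $M$ vertices, and at most $2sL$ small colours are free at some vertex of $S$. So at least $\epsilon n/2-2sL\ge s$ small colours have a class $T$ with $|T|\le M$ and $S\subseteq N[T]$. This contradicts (ii).
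\end{proof}

Let $a(v)$ and $b(v)$ count the vertices of $N[v]$ chosen so far in the current round by Alice and by Bob. With $\lambda=n^{-1/2}$, put
\[
\phi(v)=(1-\lambda)^{a(v)}(1+\lambda)^{b(v)},\qquad \Phi=\sum_v\phi(v),\qquad w(x)=\sum_{v\in N[x]}\phi(v).
\]
Alice divides the $n$ moves of each round into at most $L$ \emph{phases} of $L$ consecutive moves, the last possibly shorter. At the start of each phase she makes a list of the poor vertices. On her turn she chooses a vertex by the first rule that applies, and gives it its smallest free colour.
\begin{enumerate}
\item Choose an unplayed vertex on the current list.
\item Choose an unplayed vertex $x$ with $w(x)$ as large as possible.
\end{enumerate}

Call a position \emph{good} if at least $2s$ colours are free at every vertex. The initial position is good, so Proposition~\ref{prop:upper} follows by induction from the next lemma.

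\begin{lemma}
If a round starts in a good position, then, whoever opens it, Bob does not win during the round and it ends in a good position.
\end{lemma}

\begin{proof}
A move costs each vertex at most one free colour. By Claim~\ref{cl:poor} and rule (1), no vertex on a list is still unplayed after $2s$ moves of its phase. In particular, each vertex on the first list has a free colour when it is chosen.

Now let $v$ be any other vertex. If $v$ is chosen in the first phase, it was not poor at the start of that phase. If it is chosen in a later phase, it was not poor at the start of the preceding phase. In both cases fewer than $2L$ moves have been made since then, so $v$ still has a free small colour. Hence the round is completed, and Alice uses at most $\lceil\epsilon n\rceil+s$ colours in it.

Next we bound $b(v)$. A move by Alice at $x$ lowers $\Phi$ by $\lambda w(x)$ and increases no value of $w$. A move by Bob at $y$ raises $\Phi$ by $\lambda w(y)\le\lambda\Phi$. Thus a move of type (2) and Bob's reply to it do not together increase $\Phi$. Each of Bob's other moves opens the round or follows a move of type (1), so there are at most $1+(s-1)L\le sL$ of them. Initially $\Phi=n$, so at the end of the round every $v$ satisfies
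\[
n(1+\lambda)^{sL}\ \ge\ \phi(v)\ =\ (1-\tfrac1n)^{a(v)}(1+\lambda)^{b(v)-a(v)}\ \ge\ \tfrac14(1+\lambda)^{b(v)-a(v)}.
\]
Therefore $b(v)-a(v)\le sL+O(\sqrt n\log n)=o(n)$. By (i) we have $a(v)+b(v)=(p+o(1))n$, and so $b(v)\le(\frac p2+o(1))n$. The number of colours on $N[v]$ is now at most
\[
b(v)+\lceil\epsilon n\rceil+s\le(\tfrac p2+\epsilon+o(1))n\le k-2s.\qedhere
\]
\end{proof}

\section{Lower bound for odd $n$}\label{sec:odd}

We do not assume that additional colours help Alice, so we show that Bob wins for every $k$ below the claimed bound.

\begin{prop}\label{prop:odd}
Fix $p,\epsilon\in(0,1)$. For odd $n$, whp Bob wins on $G_{n,p}$ for every $k\le(1-\epsilon)\frac{pn}2$.
\end{prop}

We derive this from a statement about the first round that will also serve for even $n$. Given distinct vertices $v_1,\dots,v_l$, called \emph{targets}, and a nonempty set $I\subseteq[l]$, let the \emph{cell} $X_I$ be the set of non-target vertices that are adjacent to $v_i$ precisely for $i\in I$. The cells are pairwise disjoint. Write $\pi_I=p^{|I|}q^{l-|I|}$.

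\begin{prop}\label{prop:place}
Fix $p,\eta\in(0,1)$ and $l\in\mathbb N$. Whp the following holds in $G_{n,p}$ for every $k\ge1$ and every family of sets $Y_I\subseteq\{2,\dots,k\}$, indexed by the nonempty $I\subseteq[l]$, with
\[
|Y_I|\le(1-\eta)\frac{\pi_In}{2}.
\]
Bob can ensure that either he wins in the first round, or at its end there are $l$ targets of colour $1$ such that, for each $I$, every colour in $Y_I$ appears on $X_I$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Take $l=1$, $\eta=\epsilon$ and $Y_{\{1\}}=\{2,\dots,k\}$. Unless Bob has already won, all colours appear on $N[v_1]$ after the first round. He opens the second round by choosing $v_1$, and wins.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:odd} give Theorem~\ref{thm:odd}.

\section{Bob's strategy in the first round}\label{sec:bob}

This section proves Proposition~\ref{prop:place}. Everything takes place in the first round, so no vertex loses its colour. Define the constants
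\[
r=2^l,\qquad \gamma=\frac\eta4\min_I\pi_I,\qquad C=\lceil r/\gamma\rceil,\qquad m=C+2r+3,
\]
and assume (i) and (ii) with $M=m+l$.

In each of his first $l$ moves, Bob gives colour $1$ to an uncoloured vertex with no coloured neighbour, which exists by (i). These vertices are the targets, and the first $2l$ moves of the game form the \emph{opening}. By (i) again, every set $T$ of at most $m$ non-target vertices satisfies
\begin{equation}\label{eq:cells}
|X_I\setminus N[T]|=(\pi_Iq^{|T|}+o(1))n.
\end{equation}
In particular, $|X_I|-2|Y_I|\ge(4\gamma-o(1))n$. Let $U_I$ be the set of currently uncoloured vertices of $X_I$.

\begin{definition}
A \emph{task} is a pair $(c,I)$ with $c\in Y_I$. It belongs to the colour $c$ and to the cell $X_I$, and it is \emph{open} until $c$ appears on $X_I$. Bob \emph{performs} it by giving colour $c$ to a vertex of $U_I$. A colour is \emph{finished} if it has no open task, and a vertex is \emph{safe} if it has a finished colour.
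\end{definition}

Each colour has at most $r$ tasks. Uncoloured vertices are unsafe, the targets are safe, and a safe vertex stays safe.

\begin{definition}
A set $T$ of at most $m$ unsafe vertices is a \emph{threat} to $X_I$ if
\[
|U_I|\ge\gamma n\qquad\text{and}\qquad|U_I\setminus N[T]|\le L.
\]
\end{definition}

After the opening, Bob deals with one threat at a time. If, at the start of his turn, he holds no set and there is a threat to some cell, he \emph{adopts} one such threat and orders its vertices. He holds this set until all its vertices are safe. A turn at which he adopts or already holds a set is \emph{busy}. He also puts permanent marks on some colours, and initially none is marked.

Suppose that Alice has just given colour $c$ to the vertex $x$. If no task is open, Bob plays arbitrarily. Otherwise he follows the first rule that applies, making any remaining choices arbitrarily.
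\begin{enumerate}
\item If the turn is busy and $c$ is finished or unmarked, mark $c$ and let $z$ be the first unsafe vertex of the set held. If $z$ is uncoloured, choose it and give it any free colour (if there is none, Bob wins). If $z$ is coloured, perform an open task of its colour.
\item If $c$ is unfinished and its class has at least $C$ vertices, perform an open task of $c$.
\item Perform an open task. If $x$ lies in a cell that has an open task, take a task of that cell.
\end{enumerate}

We must show that Bob can always legally perform the task he selects. The next three claims concern the play after the opening, for as long as some task is open, up to and including the first turn (if any) at which he cannot.

\begin{claim}\label{cl:class}
The class of an unfinished colour has at most $m$ vertices.
\end{claim}

\begin{proof}
Let $c$ be unfinished, so $c\ne1$. Bob has used $c$ at most $r$ times to perform tasks. He has used it at most once on an uncoloured vertex $z$ in rule (1), since that $z$ remains the first unsafe vertex of the set held until $c$ is finished.

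Alice uses $c$ at most $l<C$ times in the opening. After her first $C$ uses of $c$, each further use is answered by rule (1) or rule (2). Rule (1) answers at most once, because it marks $c$, and rule (2) answers at most $r$ times. At most one use is still unanswered. The total is at most $(r+1)+C+(r+2)=m$.
\end{proof}

\begin{claim}\label{cl:busy}
There are $O(s)$ busy turns.
\end{claim}

\begin{proof}
The adopted sets are pairwise disjoint, since each consists of unsafe vertices at a time when the earlier ones consist of safe vertices. Suppose that $s$ of them, $T_1,\dots,T_s$, were adopted as threats to the same cell $X_I$. When the last is adopted we have $|U_I|\ge\gamma n$ and, as $U_I$ only shrinks, $|U_I\setminus N[T_j]|\le L$ for every $j$. So at least $\gamma n-sL\ge s$ vertices lie in every $N[T_j]$, contradicting (ii).

Hence at most $rs$ sets are adopted. Each of their vertices plays the role of $z$ at most $r+1$ times, so rule (1) is applied $O(s)$ times and $O(s)$ colours are marked. At any other busy turn, Alice has just used a colour that is marked and still unfinished. By Claim~\ref{cl:class}, this happens at most $m$ times for each marked colour.
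\end{proof}

\begin{claim}\label{cl:room}
As long as $X_I$ has an open task, $|U_I|\ge\gamma n$.
\end{claim}

\begin{proof}
Pair each move of Alice after the opening with Bob's reply. By Claim~\ref{cl:busy}, there are $O(s)$ replies of type (1). At most $n/C$ classes reach size $C$, so there are at most $rn/C\le\gamma n$ replies of type (2). If the reply is of type (3) and either move of the pair is in $X_I$, then the reply performs a task of $X_I$, so there are at most $|Y_I|$ such pairs. Allowing also for the opening and one unanswered move, we get
\[
|U_I|\ge|X_I|-2|Y_I|-2\gamma n-O(s)\ge(2\gamma-o(1))n\ge\gamma n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:place}]
Suppose that Bob selects an open task $(c,I)$ and, for the first time, cannot perform it. Let $T$ be the class of $c$ at this moment, so that $U_I\subseteq N[T]$. By Claim~\ref{cl:class} we have $|T|\le m$. The vertices of $T$ are unsafe, so they have always been unsafe and none is a target. All of $X_I\setminus N[T]$ has been coloured, so by \eqref{eq:cells} more than $L$ moves have been made since the opening.

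Each move colours only one vertex, so $|U_I\setminus N[T]|\le L$ held throughout the last $L$ moves. By Claim~\ref{cl:room}, so did $|U_I|\ge\gamma n$. Thus $T$ was a threat for all of this time, and each of Bob's last $\lfloor L/2\rfloor$ turns was busy. Since $s=o(L)$, this contradicts Claim~\ref{cl:busy}.

So Bob can always follow his strategy. By Claim~\ref{cl:room}, the round cannot end while a task is open.
\end{proof}

\section{Even $n$}\label{sec:even}

Together with Proposition~\ref{prop:upper}, the following completes the proof of Theorem~\ref{thm:even}.

\begin{prop}
Fix $\epsilon\in(0,1)$ and $p=1/h$, where $h\ge2$ is an integer. For even $n$, whp Bob wins on $G_{n,p}$ for every $k\le(1-\epsilon)\frac{pn}2$.
\end{prop}

Now Alice opens the second round, so Bob needs a position that no single move can repair. As in \cite[Section~5]{DHH}, each colour is assigned a nontrivial partition of the targets. Describing the partitions as fibres of maps lets us dispense with weights.

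\begin{proof}
Fix $l\ge2$ with $p^{l-1}\le\epsilon/2$. There are $h^l-h\ge(1-\epsilon/2)h^l$ nonconstant maps $[l]\to[h]$. Assign one such map $f_c$ to each colour $c\in\{2,\dots,k\}$, using the maps as evenly as possible. For nonempty $I\subseteq[l]$, let
\[
Y_I=\{c:\ I=f_c^{-1}(j)\text{ for some }j\in[h]\}.
\]
The number of maps $[l]\to[h]$ with $I$ as a fibre is $h(h-1)^{l-|I|}=h^{l+1}\pi_I$. As $hk\le(1-\epsilon)n/2$, for large $n$ we have
\[
|Y_I|\le h^{l+1}\pi_I\Big(\frac{k}{h^l-h}+1\Big)\le\frac{1-\epsilon}{1-\epsilon/2}\cdot\frac{\pi_In}{2}+O(1)\le\Big(1-\frac\epsilon2\Big)\frac{\pi_In}{2}.
\]
Let Bob play as in Proposition~\ref{prop:place} with $\eta=\epsilon/2$, and suppose that the first round is completed. All $l\ge2$ targets have colour $1$, and for $c\ge2$ the nonempty fibres of $f_c$ partition $[l]$ into at least two parts. Hence every colour appears on each $N[v_i]$, and every colour appears at least twice on $N[v_1]\cup\dots\cup N[v_l]$.

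If Alice now chooses a target, she loses. Suppose instead that she recolours another vertex, whose old colour is $c$. Then $c$ survives on some $N[v_i]$, and all other colours remain there as well. Bob chooses $v_i$ and wins.
\end{proof}

It is conjectured in \cite{DHH} that the constant $p/2$ is not sharp for even $n$ when $1/p$ is not an integer. Our argument does not decide this.

\appendix
\section{Proof of the structural lemma}\label{sec:appendix}

We use Hoeffding's inequality \cite{hoeffding} in the following form: if $Z$ is binomial with at most $n$ trials and $d>0$, then $\mathbb P(|Z-\mathbb EZ|\ge d)\le2\exp(-2d^2/n)$.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
(i) For fixed $A$ and $B$, the number in question is binomial, with mean within $2M$ of $p^{|A|}q^{|B|}n$. So the estimate fails with probability at most $2\exp(-n^{1/3})$. A union bound over the at most $(n+1)^{2M}$ pairs $A,B$ proves (i).

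(ii) Let $t=\lfloor s/(M+1)\rfloor$, and suppose that $T_1,\dots,T_s$ violate (ii). Since $|T_1\cup\dots\cup T_t|\le s-t$, there are distinct vertices $u_1,\dots,u_t$ outside this union such that $u_i$ has a neighbour in $T_j$ for all $i,j\in[t]$. For a fixed choice of $u_1,\dots,u_t$ and $T_1,\dots,T_t$, these $t^2$ events depend on disjoint sets of vertex pairs, and each has probability at most $1-q^M$. Hence (ii) fails with probability at most
\[
(n+1)^{(M+1)t}(1-q^M)^{t^2},
\]
which tends to $0$ because $t/\log n\to\infty$.
\end{proof}

\end{document}
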